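\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\ba}{\bar\alpha}

\begin{document}

\title[A Short Proof of Time Regularity]{A Short Proof of Time Regularity for Fully Non-Linear Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the H\"older estimate of Chang-Lara and Kriventsov for the time derivative of solutions of fully non-linear parabolic equations. An average of difference quotients replaces both the iteration over scales and the bootstrap in the exponent.
\end{abstract}
\subjclass{35B45, 35B65, 35K10, 35K55}
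\keywords{Time regularity, difference quotients, Krylov-Safonov estimate}

\maketitle

\section{Introduction}

This note concerns the time derivative of viscosity solutions of
\begin{equation}\label{eq:main}
u_t-F(D^2u,Du,x)=f(x,t)\quad\text{in } Q_1=B_1\times(-1,0),
\end{equation}
where $F$ is uniformly elliptic, with no convexity assumption, and $f$ is only H\"older continuous in time.

There are two classical routes to a H\"older estimate for $u_t$. One differentiates the equation, which requires $f$ to be Lipschitz in time. The other is Schauder theory \cite{CC,W2}, which requires $C^{2,\alpha}$ estimates for the homogeneous equation, and these fail in general \cite{NV}. H. Chang-Lara and D. Kriventsov showed in \cite{CK} that neither requirement is necessary. Our purpose is to give a short proof of their theorem. The notation is fixed in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
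Let $F$ be uniformly elliptic and satisfy \eqref{eq:H}, let $f$ be continuous, and let $u$ be a bounded viscosity solution of \eqref{eq:main}. Let $\gamma\in(0,\ba)$, where $\ba$ is the Krylov-Safonov exponent, and suppose that
\[
[f]_{t,\gamma/2}:=\sup_{x\in B_1}\ \sup_{-1<t'<t<0}\frac{|f(x,t)-f(x,t')|}{|t-t'|^{\gamma/2}}<\infty .
\]
Then $u_t$ exists at every point of $Q_1$, and
\[
\|u_t\|_{C^{0,\gamma}(Q_{1/4})}\leq C\Big(\osc_{Q_1}u+[f]_{t,\gamma/2}\Big),
\]
where $C$ depends only on the dimension, the ellipticity constants and $\min(\gamma,\ba-\gamma)$.
\end{theorem}

This contains the main theorem of \cite{CK}, with the same range of exponents and the same dependence of the constant. The normalization $F(0,0,x)=0$ made there is not needed.

The idea is easiest to see in a formal computation. Ignore the boundary and pretend that the $C^{0,\gamma}$ seminorm $A$ of $u_t$ is finite. The difference quotient
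\[
v_\tau(x,t):=\frac{u(x,t)-u(x,t-\tau)}{\tau}
\]
is an average of time translates of $u_t$. So it differs from $u_t$ by at most $A\tau^{\gamma/2}$, and its seminorm is at most $A$. Unlike $u_t$, it satisfies extremal inequalities with a bounded right-hand side. To compare the values of $u_t$ at two points at distance $r$, we replace $u_t$ by $v_\tau$ with $\tau=(\theta r)^2$, and apply the Krylov-Safonov estimate in a cylinder of radius $r/\theta$. The outcome is
\[
A\leq \big(2\theta^\gamma+C\theta^{\ba-\gamma}\big)A+C\theta^{-4}[f]_{t,\gamma/2},
\]
and the first term is absorbed when $\theta$ is small.

Of course, the finiteness of $A$ is what has to be proved. We get around this by running the argument on $v_h$, for a fixed $h>0$, in place of $u_t$. The seminorm of $v_h$ is finite by the Krylov-Safonov estimate, and $v_\tau$ is \emph{exactly} an average of translates of $v_h$ whenever $\tau$ is a multiple of $h$. The resulting bound does not depend on $h$, so we can let $h\to0$. Section \ref{sec:holder} carries this out.

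\subsection{Relation to earlier work}

The proof in \cite{CK}, extended to non-local equations in \cite{CK2}, begins with a diminish of oscillation lemma for a small H\"older seminorm of the fractional quotients $\tau^{1-\beta}v_\tau$, taken over all $\tau$ at once. The lemma is iterated over scales, and a second iteration raises $\beta$ towards one, which settles the case of bounded $f$. A further pass crosses the exponent one. Three interpolation results connect these steps. We keep from \cite{CK} the idea that a H\"older seminorm allows one to trade short time steps for long ones, and we start from the same two standard facts, Theorem \ref{thm:KS} and Lemma \ref{lem:diff} below. The fractional quotients, both iterations and the interpolation results are no longer needed. The estimate for bounded $f$ becomes a by-product, see Section \ref{sec:bounded}.

Smoothing at a scale proportional to $r$ and then absorbing a seminorm is the scheme of N. Trudinger's proof of the Schauder estimates \cite{T}. The localization of such an absorption is also standard, see for instance L. Simon \cite{S}. For linear equations, H. Dong and S. Kim \cite{DK1,DK2} combined mollification in some of the variables with the Krylov-Safonov estimate to obtain partial Schauder estimates; see also G. Tian and X.-J. Wang \cite{TW}. Following an idea of M. Safonov, Dong and Kim split off the solution of an auxiliary Dirichlet problem and use higher regularity for the homogeneous equation. Here we solve no auxiliary problem, and we do not use that $u_t$ is H\"older continuous when $f=0$. Finally, the relation between the quotients with steps $h$ and $2h$ is classical, and underlies \cite[Lemma 5.6]{CC}. Our contribution is to use $v_{Nh}$ as the mollification of $v_h$ in Trudinger's scheme. This choice respects the non-linear equation and requires no a priori regularity of $u_t$.

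\section{Preliminaries}\label{sec:prelim}

For points $z=(x,t)$ and $z'=(x',t')$ of $\R^n\times\R$ we write
\begin{align*}
d(z,z')&:=|x-x'|+|t-t'|^{1/2}, & Q_r(z)&:=B_r(x)\times(t-r^2,t),\\
[w]_{\gamma;Q}&:=\sup_{z\neq z'\in Q}\frac{|w(z)-w(z')|}{d(z,z')^\gamma}, & \|w\|_{C^{0,\gamma}(Q)}&:=\sup_Q|w|+[w]_{\gamma;Q},\\
\delta_\tau w(x,t)&:=w(x,t)-w(x,t-\tau), & v_\tau&:=\delta_\tau u/\tau,
\end{align*}
and $Q_r:=Q_r(0,0)$. Observe that $Q_\sigma(z)\subset Q_{\rho+\sigma}$ whenever $z\in Q_\rho$.

Fix $0<\lambda\leq\Lambda$. For a symmetric matrix $M$, let $|M|$ be its operator norm, and let $\cM^+(M)$ and $\cM^-(M)$ be the supremum and the infimum of $\tr(PM)$ over symmetric matrices $P$ with $\lambda I\leq P\leq\Lambda I$. Uniform ellipticity of the continuous function $F$ means that
\[
\cM^-(M-M')-\Lambda|p-p'|\leq F(M,p,x)-F(M',p',x)\leq\cM^+(M-M')+\Lambda|p-p'| .
\]
As in \cite{CK}, we also assume that for some $L\geq0$,
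\begin{equation}\label{eq:H}\tag{H}
|F(M,p,x)-F(M,p,x')|\leq L|x-x'|\,(1+|M|+|p|).
\end{equation}
A constant is universal if it depends only on $n$, $\lambda$ and $\Lambda$. Viscosity solutions are continuous by definition; see \cite{CIL,IS,W1}.

The only regularity result we use is the following one \cite{KS,W1,IS}.

\begin{theorem}[Krylov-Safonov]\label{thm:KS}
There are universal constants $\ba\in(0,1)$ and $C_0\geq1$ with the following property. Let $R\in(0,1]$ and $a\geq0$, and let $w$ be a bounded continuous function satisfying
\begin{equation}\label{eq:pucci}
w_t-\cM^+(D^2w)-\Lambda|Dw|\leq a\quad\text{and}\quad w_t-\cM^-(D^2w)+\Lambda|Dw|\geq-a
\end{equation}
in the viscosity sense in $Q_R(z)$. Then
\[
[w]_{\ba;Q_{R/2}(z)}\leq C_0R^{-\ba}\Big(\osc_{Q_R(z)}w+R^2a\Big).
\]
\end{theorem}

This is the usual estimate in $Q_1$ after subtracting a constant and rescaling. The exponent is unchanged, because for $R\leq1$ the rescaling does not increase the coefficient of $|Dw|$.

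The equation enters only through the next lemma, the familiar statement that a difference of two solutions satisfies the extremal inequalities. It is quoted from the literature in \cite[Section 2]{CK}. For completeness, we recall its proof in the appendix. This is the only place where \eqref{eq:H} is used.

\begin{lemma}\label{lem:diff}
Let $F$ be uniformly elliptic and satisfy \eqref{eq:H}, let $f$ be continuous, and let $u$ be a viscosity solution of \eqref{eq:main}. If $\tau\in(0,1/2]$ and $|\delta_\tau f|\leq a\tau$ in $Q_{2/3}$, then $v_\tau$ satisfies \eqref{eq:pucci} in the viscosity sense in $Q_{2/3}$.
\end{lemma}

\section{H\"older Right-Hand Side}\label{sec:holder}

Theorem \ref{thm:main} will follow from an estimate for a single difference quotient.

\begin{theorem}\label{thm:quot}
Let $F$, $f$ and $u$ be as in Lemma \ref{lem:diff}. Let $\gamma\in(0,\ba)$ and $h\in(0,1/4]$, and suppose that for some $K\geq0$,
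\begin{equation}\label{eq:K}
|\delta_\tau u|\leq K\quad\text{and}\quad|\delta_\tau f|\leq K\tau^{\gamma/2}\quad\text{in $Q_{2/3}$, for every $\tau\in[h,1/2]$.}
\end{equation}
Then $\|v_h\|_{C^{0,\gamma}(Q_{1/4})}\leq CK$, where $C$ depends only on $n$, $\lambda$, $\Lambda$ and $\min(\gamma,\ba-\gamma)$.
\end{theorem}

By Lemma \ref{lem:diff} and Theorem \ref{thm:KS} in $Q_{2/3}$, we already know that
\begin{equation}\label{eq:finite}
[v_h]_{\gamma;Q_{1/3}}<\infty,
\end{equation}
although with a bound that depends on $h$. The next lemma is what removes this dependence.

\begin{lemma}\label{lem:key}
Under the hypotheses of Theorem \ref{thm:quot}, let $\theta\in(0,1/2)$ and let $\rho,\sigma>0$ satisfy $\rho+2\sigma\leq1/3$. Then
\[
[v_h]_{\gamma;Q_\rho}\leq\big(2\theta^\gamma+3C_0\theta^{\ba-\gamma}\big)[v_h]_{\gamma;Q_{\rho+2\sigma}}+2C_0\theta^{-5}\sigma^{-3}K .
\]
\end{lemma}

\begin{proof}
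Let $A:=[v_h]_{\gamma;Q_{\rho+2\sigma}}$. Take distinct points $z,z'\in Q_\rho$, with $z'$ not later than $z$, and set
\[
r:=d(z,z'),\qquad s:=\theta\min(r,\theta\sigma).
\]
Let $\tau=Nh$ be the smallest integer multiple of $h$ with $\tau\geq s^2$. Then $h\leq\tau<s^2+h\leq1/2$, and by telescoping,
\begin{equation}\label{eq:avg}
v_\tau(x,t)=\frac1N\sum_{j=0}^{N-1}v_h(x,t-jh).
\end{equation}
Each shift in this sum satisfies $jh<s^2\leq\sigma^2$, so it sends $Q_{\rho+\sigma}$ into $Q_{\rho+2\sigma}$. Hence
\begin{equation}\label{eq:close}
\sup_{Q_{\rho+\sigma}}|v_h-v_\tau|\leq As^\gamma\leq\theta^\gamma Ar^\gamma
\qquad\text{and}\qquad
[v_\tau]_{\gamma;Q_{\rho+\sigma}}\leq A .
\end{equation}
We now estimate $|v_\tau(z)-v_\tau(z')|$ in two cases.

Suppose that $r\leq\theta\sigma$, so that $s=\theta r$, and let $R:=r/\theta\leq\sigma$. The cylinder $Q_R(z)$ lies in $Q_{\rho+\sigma}$ and has diameter $3R$ with respect to $d$. By \eqref{eq:close}, the oscillation of $v_\tau$ on it is at most $3AR^\gamma$. Since $\tau^{\gamma/2-1}\leq s^{\gamma-2}$, Lemma \ref{lem:diff} and \eqref{eq:K} show that $v_\tau$ satisfies \eqref{eq:pucci} there with $a=Ks^{\gamma-2}$. Both $z$ and $z'$ belong to the closure of $Q_{R/2}(z)$, so Theorem \ref{thm:KS} gives
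\[
|v_\tau(z)-v_\tau(z')|\leq C_0\theta^{\ba}\big(3AR^\gamma+KR^2s^{\gamma-2}\big)
\leq C_0\big(3\theta^{\ba-\gamma}A+\theta^{-4}K\big)r^\gamma .
\]

Suppose instead that $r>\theta\sigma$. Then $s=\theta^2\sigma$ and $r^\gamma\geq\theta\sigma$, so the first bound in \eqref{eq:K} gives
\[
|v_\tau(z)-v_\tau(z')|\leq 2Ks^{-2}\leq2\theta^{-5}\sigma^{-3}Kr^\gamma .
\]

In both cases $|v_h(z)-v_h(z')|\leq2\theta^\gamma Ar^\gamma+|v_\tau(z)-v_\tau(z')|$ by \eqref{eq:close}. Dividing by $r^\gamma$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot}]
Take $\theta:=(80C_0)^{-1/\min(\gamma,\ba-\gamma)}$, so that $2\theta^\gamma+3C_0\theta^{\ba-\gamma}\leq1/16$. The quantity
\[
S:=\sup_{0<\rho<1/3}\,(1/3-\rho)^3\,[v_h]_{\gamma;Q_\rho}
\]
is finite by \eqref{eq:finite}. Given $\rho\in(0,1/3)$, apply Lemma \ref{lem:key} with $4\sigma=1/3-\rho$ and multiply by $(4\sigma)^3$. Since $(2\sigma)^3[v_h]_{\gamma;Q_{\rho+2\sigma}}\leq S$, taking the supremum in $\rho$ yields
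\[
S\leq\tfrac12S+128\,C_0\theta^{-5}K .
\]
Therefore $[v_h]_{\gamma;Q_{3/10}}\leq30^3S\leq CK$.

To bound $v_h$ itself, use \eqref{eq:avg} with the smallest multiple $\tau$ of $h$ such that $\tau\geq1/400$. The shifts send $Q_{1/4}$ into $Q_{3/10}$, so in $Q_{1/4}$,
\[
|v_h|\leq|v_\tau|+[v_h]_{\gamma;Q_{3/10}}\leq400K+CK. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Hypothesis \eqref{eq:K} holds for every $h\in(0,1/4]$ with the same constant $K=\osc_{Q_1}u+[f]_{t,\gamma/2}$. By Theorem \ref{thm:quot} and the Arzel\`a-Ascoli theorem, along some sequence $h\to0$ the functions $v_h$ converge uniformly in $Q_{1/4}$ to a function $g$ with $\|g\|_{C^{0,\gamma}(Q_{1/4})}\leq CK$. For $(x,t_1),(x,t_2)\in Q_{1/4}$, we pass to the limit in
\[
\int_{t_1}^{t_2}v_h(x,t)\,dt=\frac1h\int_{t_2-h}^{t_2}u(x,t)\,dt-\frac1h\int_{t_1-h}^{t_1}u(x,t)\,dt
\]
and obtain $\int_{t_1}^{t_2}g(x,t)\,dt=u(x,t_2)-u(x,t_1)$. As $g$ is continuous, $u_t$ exists and equals $g$ everywhere in $Q_{1/4}$. Existence at the other points of $Q_1$ follows by translating and rescaling.
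\end{proof}

If $u$ is continuous up to $t=0$, the last identity extends to $t_2=0$. The estimate then holds on $B_{1/4}\times(-1/16,0]$, with a one-sided derivative at the final time.

\section{Bounded Right-Hand Side}\label{sec:bounded}

Hypothesis \eqref{eq:K} involves only the steps $\tau\geq h$. For this reason Theorem \ref{thm:quot} also applies when $f$ has no H\"older regularity at all.

\begin{corollary}
Let $F$, $f$ and $u$ be as in Lemma \ref{lem:diff}, with $u$ and $f$ bounded. For every $\gamma\in(0,\ba)$,
\[
\sup_{h\in(0,1/4]}\left\|\frac{\delta_hu}{h^{1-\gamma/2}}\right\|_{C^{0,\gamma}(Q_{1/4})}\leq C\Big(\osc_{Q_1}u+\osc_{Q_1}f\Big),
\]
where $C$ is the constant of Theorem \ref{thm:quot}.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:quot} with $K=h^{-\gamma/2}(\osc_{Q_1}u+\osc_{Q_1}f)$ and multiply by $h^{\gamma/2}$.
\end{proof}

Given $\beta\in(0,1)$, the choice $\gamma=\frac12\min(1-\beta,\ba)$ bounds $\delta_hu/h^\beta$ in $C^{0,\gamma}$ uniformly in $h$. Up to a covering argument, this is the main result of \cite[Section 3]{CK}.

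\section{Appendix}

Here we prove Lemma \ref{lem:diff} by the usual doubling of variables, treating the dependence on $x$ as H. Ishii and P.-L. Lions do in \cite{IL}. Nothing in this section is new.

We use the theorem on sums \cite[Theorem 3.2]{CIL} in the following form, where $|\cdot|$ is the Euclidean norm and $\bar J^{2,\pm}$ are the closed second order semijets. Let $U$ and $V$ be continuous in an open subset of $\R^{n+1}$, let $k>0$, and suppose that $U(z)-V(z')-\frac k2|z-z'|^2$ has a local maximum at $(z,z')$. Then there are symmetric matrices $\mathbf X$ and $\mathbf Y$ such that $(k(z-z'),\mathbf X)\in\bar J^{2,+}U(z)$, $(k(z-z'),\mathbf Y)\in\bar J^{2,-}V(z')$, and
\begin{equation}\label{eq:sums}
\mathbf X\xi\cdot\xi-\mathbf Y\eta\cdot\eta\leq3k|\xi-\eta|^2\quad\text{for all }\xi,\eta\in\R^{n+1}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:diff}]
Since $F$ does not depend on time and $4/9+1/2<1$, the function $V(x,t):=u(x,t-\tau)$ solves the equation in $Q_{2/3}$ with right-hand side $\tilde f(x,t):=f(x,t-\tau)$. Let $\varphi$ be smooth, set $U:=u-\varphi$, and suppose that $U-V$ has a strict local maximum at $z_0\in Q_{2/3}$.

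Maximize $U(z)-V(z')-\frac k2|z-z'|^2$ over $z,z'$ in a small closed ball around $z_0$. As $k\to\infty$, the maximum points $z=(x,t)$ and $z'=(x',t')$ tend to $z_0$, and $k|z-z'|^2\to0$ \cite[Lemma 3.1]{CIL}. For large $k$, let $X$ and $Y$ be the spatial blocks of $\mathbf X$ and $\mathbf Y$, and let $(p,b):=k(z-z')$. With the derivatives of $\varphi$ evaluated at $z$, the two equations give
\[
b+\varphi_t-F(X+D^2\varphi,p+D\varphi,x)\leq f(z),\qquad b-F(Y,p,x')\geq\tilde f(z').
\]
Subtracting and using uniform ellipticity,
\begin{equation}\label{eq:E}
\varphi_t-\cM^+(D^2\varphi)-\Lambda|D\varphi|\leq f(z)-\tilde f(z')+E,
\end{equation}
where $E:=F(X,p,x)-F(Y,p,x')$.

By \eqref{eq:sums} with $\xi=\eta$ we have $X\leq Y$, and so $Y\leq X+TI$ with $T:=\tr(Y-X)\geq0$. Let $e\in\R^n$ be a unit vector and let $\varepsilon\in[0,1]$. Taking $\eta=(e,0)$ and $\xi=(1\pm\varepsilon)\eta$ in \eqref{eq:sums} gives $\pm\varepsilon(2\pm\varepsilon)\,Xe\cdot e\leq T+3k\varepsilon^2$. Hence
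\[
\varepsilon|X|\leq T+3k\varepsilon^2 .
\]
Choose $\varepsilon=L|x-x'|/\lambda$, which is at most one for large $k$. Since $\cM^+(X-Y)=-\lambda T$, hypothesis \eqref{eq:H} and uniform ellipticity give
\[
E\leq L|x-x'|\,(1+|X|+|p|)-\lambda T\leq L|x-x'|+\Big(L+\frac{3L^2}{\lambda}\Big)k|x-x'|^2 .
\]
The right-hand side tends to zero as $k\to\infty$. In the limit, \eqref{eq:E} becomes
\[
\big(\varphi_t-\cM^+(D^2\varphi)-\Lambda|D\varphi|\big)(z_0)\leq\delta_\tau f(z_0)\leq a\tau .
\]
After division by $\tau$, this is the first inequality in \eqref{eq:pucci} for $v_\tau=(u-V)/\tau$. The second follows by exchanging the roles of $u$ and $V$.
\end{proof}

\end{document}
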